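\documentclass{article}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kn}{\mathcal{K}_n}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Sharp upper tails for cliques and other subgraphs\\ in inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study upper tails of subgraph counts in rank-1 inhomogeneous random graphs whose weights have a power-law tail of index $\alpha\in(1,2)$. For $\alpha>2-2/k$, Michielan, Stegehuis and Zwart found the order of magnitude of the probability that the number of $k$-cliques exceeds its mean by a constant factor. We find its exact asymptotics, and we treat the remaining values of $\alpha$. At $\alpha=2-2/k$ we obtain exact asymptotics outside a discrete set of thresholds. For $\alpha<2-2/k$ the decay is stretched exponential, and we identify the constant in the exponent. For an arbitrary subgraph, we prove their conjecture on the polynomial rate of decay at all but finitely many threshold exponents, and show that exceptions can occur. For polynomially larger thresholds, out of reach of a bounded number of hubs, we give sharp logarithmic asymptotics in terms of the independent sets of the subgraph.
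\end{abstract}

\section{Introduction}
Random graphs with power-law weights of infinite variance are a standard null model for networks with hubs, and counts of small subgraphs are among the statistics most often tested against them. These graphs have bounded average degree, yet they contain polynomially many copies of every fixed graph. The typical size of such counts is well studied~\cite{HLS,JLS}. Here we ask for the probability that a count is much larger than is typical.

For Erd\H{o}s--R\'enyi graphs this upper tail problem has a long history; see~\cite{JOR,Cha,BGLZ,CHMS}. In that model the edges are the only source of randomness. When the weights are heavy-tailed, it is cheaper to change a few weights than to add many edges. This has been made precise for the number of edges~\cite{KM,SZedges}, for the giant component~\cite{JZ} and for triangles~\cite{SZ}. For triangles, Stegehuis and Zwart~\cite{SZ} found a transition from polynomial to stretched exponential decay at tail index $\alpha=4/3$, with sharp results on both sides and at the transition.

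The work closest to ours is that of Michielan, Stegehuis and Zwart~\cite{MSZ}. For $k$-cliques and $\alpha>2-2/k$, they determine the upper tail up to a constant factor and trace it to $k-2$ hubs. For a restricted class of other subgraphs, they give the polynomial decay rate for the \emph{conditional expectation} of the count given the weights. They conjecture that the count itself has the same rate. They also predict that polynomially many hubs are needed for cliques when $\alpha<2-2/k$, and for general subgraphs when the threshold is large.

In this paper we replace their order of magnitude by an asymptotic equivalence, and we extend the clique result to all $\alpha\in(1,2)$. We then prove the conjecture, apart from finitely many threshold exponents, and solve the regime with many hubs. Both results hold for every graph without isolated vertices. The main new tool is a concentration inequality for subgraph counts given the weights (Lemma~\ref{lem:edges}). It rests on a simple observation: forcing edges among a few light vertices is no more useful than replacing those vertices by heavy ones, and the graph already has many heavy vertices.

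\paragraph{Notation.}
We write $[k]=\{1,\dots,k\}$, $x_+=\max(x,0)$ and $\one=(1,\dots,1)$, and $f\sim g$ means $f/g\to1$. Limits are taken as $n\to\infty$, and w.h.p.\ means with probability tending to one. A graph $J$ has vertex set $V_J$ and edge set $E_J$. Implicit constants may depend on the model and on fixed parameters, but not on $n$ or on the sampled weights.

\paragraph{Organization of the paper.}
Section~\ref{sec:results} contains the model and the results, and Section~\ref{sec:discussion} discusses them. Section~\ref{sec:cond} treats the conditional number of cliques, Section~\ref{sec:edges} adds the randomness of the edges, and Section~\ref{sec:general} deals with general subgraphs. The proofs do not use results from~\cite{MSZ} or~\cite{SZ}.

\section{Main results}\label{sec:results}
\subsection{Model}
The vertices $v\in[n]$ carry i.i.d.\ weights $W_v$, distributed as a random variable $W\ge1$ with law $F$ and mean $\mu$. We assume that
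\[
\bar F(x):=\PP(W>x)\sim x^{-\alpha}\quad\text{as }x\to\infty,\qquad \alpha\in(1,2).
\]
Given the weights, the edges are independent, and vertices of weights $x$ and $x'$ are joined with probability
\[
p(x,x')=\kappa\Big(\frac{xx'}{\mu n}\Big).
\]
Here $\kappa:[0,\infty)\to[0,1]$ is concave, with $\kappa(0)=0$, $\kappa'(0)=1$ and $\kappa(\infty):=\lim_{u\to\infty}\kappa(u)=1$. This includes the Chung--Lu model $\kappa(u)=\min(u,1)$~\cite{CL}, the generalized random graph $\kappa(u)=u/(1+u)$, and the Norros--Reittu model $\kappa(u)=1-e^{-u}$. Such a $\kappa$ is continuous, non-decreasing, strictly increasing where it is below $1$, and satisfies
\[
\kappa(1)\min(u,1)\le\kappa(u)\le\min(u,1).
\]
Throughout, we put
\[
\rho=1-\frac\alpha2,\qquad \nu(\mathrm dx)=\alpha x^{-\alpha-1}\dd x\quad\text{on }(0,\infty).
\]
For a graph $J$ we define
\[
\Gamma(J)=\int_{(0,\infty)^{V_J}}\prod_{ij\in E_J}\kappa\Big(\frac{x_ix_j}{\mu}\Big)\prod_{i\in V_J}\nu(\mathrm dx_i),
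\]
with $\Gamma(J)=1$ if $J$ has no vertices.

\subsection{Large deviations for clique counts}
Fix $k\ge3$, let $\Kn$ be the number of $k$-cliques, and let $m_n=\EE\Kn$. It is known~\cite{JLS,HLS}, and reproved in Lemma~\ref{lem:typical}, that
\begin{equation}\label{eq:mean}
m_n\sim\frac{\Gamma(K_k)}{k!}\,n^{k\rho},\qquad 0<\Gamma(K_k)<\infty.
\end{equation}
Thus $m_n=o(n)$ exactly when $\alpha>2-2/k$. We begin with this case. For $z\in(0,\infty)^{k-2}$ let
\[
\Phi(z)=\int_0^\infty x\prod_{i=1}^{k-2}\kappa(xz_i)\,\nu(\mathrm dx).
\]
Given a desired excess of $t_n$ cliques, set
\begin{equation}\label{eq:cn}
c_n=\mu n\Big(\frac{2\mu\,t_n}{n\,\Phi(\one)^2}\Big)^{\frac1{2(\alpha-1)}},\qquad
A_k=\frac{\nu^{\otimes(k-2)}\{z:\Phi(z)>\Phi(\one)\}}{(k-2)!}.
\end{equation}
We will see that $k-2$ hubs of weights $z_ic_n$ create about $t_n\Phi(z)^2/\Phi(\one)^2$ cliques.

\begin{theorem}[$k-2$ hubs]\label{thm:A}
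Let $\alpha>2-2/k$, and suppose that $\liminf t_n/m_n>0$ and $t_n=o(n)$. Then $0<A_k<\infty$ and
\[
\PP(\Kn>m_n+t_n)\sim A_k\,\big(n\bar F(c_n)\big)^{k-2}.
\]
\end{theorem}

For $t_n=am_n$, the weight $c_n$ has the same order as the weight $c_a(n)$ of~\cite{MSZ}. So Theorem~\ref{thm:A} turns the $\Theta$-estimate of \cite[Theorem 2.3]{MSZ} into an equivalence. We have $A_3=1$, in agreement with~\cite{SZ}. For $k\ge4$ the constant exceeds the value $1/(k-2)!$ that one gets by asking all hubs to exceed $c_n$, because heavy hubs can make up for a lighter one. In the Chung--Lu model, for example, direct integration gives
\[
A_4=\frac\alpha2\int_0^1s^{\alpha-1}\Big(\frac{3-\alpha-(\alpha-1)s^{2-\alpha}}{4-2\alpha}\Big)^{\frac{2\alpha}{\alpha-1}}\dd s .
\]

When the excess is linear in $n$, the number of hubs depends on its size. For $l\ge k-3$ let
\[
\sigma_l=\frac\mu2\binom l{k-2}+\binom l{k-1},\qquad\text{so that }0=\sigma_{k-3}<\sigma_{k-2}<\cdots.
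\]
For $z\in(0,\infty)^l$ and a measure $\lambda$, let
\begin{equation}\label{eq:Psi}
\Psi_l^\lambda(z)=\frac1{2\mu}\sum_{\substack{B\subseteq[l]\\|B|=k-2}}\Big(\int x\prod_{i\in B}\kappa(xz_i)\,\lambda(\mathrm dx)\Big)^2+\sum_{\substack{B\subseteq[l]\\|B|=k-1}}\int\prod_{i\in B}\kappa(xz_i)\,\lambda(\mathrm dx).
\end{equation}

\begin{theorem}[Finitely many hubs of linear weight]\label{thm:B}
Let $\alpha\ge2-2/k$, and suppose that $t_n/n\to\tau\in(\sigma_{l-1},\sigma_l)$ for some $l\ge k-2$. Then
\[
\PP(\Kn>m_n+t_n)\sim\frac{\nu^{\otimes l}\{z:\Psi_l^F(z)>\tau\}}{l!}\,\big(n\bar F(\mu n)\big)^l,
\]
and the constant is positive and finite.
\end{theorem}

At $\alpha=2-2/k$ this applies to $t_n=am_n$ with $\tau=a\Gamma(K_k)/k!$, for all $a>0$ outside a discrete set. Below this value of $\alpha$, the number of hubs grows polynomially.

\begin{theorem}[Many hubs]\label{thm:C}
Let $1<\alpha<2-2/k$ and $a>0$. Then
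\[
\log\PP\big(\Kn>(1+a)m_n\big)\sim-\frac{\alpha(k-2)}{2(k-1)}\Big(\frac{(k-1)!\,a\,m_n}{n}\Big)^{\frac1{k-1}}\log n .
\]
\end{theorem}

For triangles in the Chung--Lu model, results of the form of Theorems~\ref{thm:A}--\ref{thm:C} are due to~\cite{SZ}.

\subsection{Deviations for subgraph counts}
Let $H$ be a graph on $k$ vertices, none of them isolated. Let $N(H)$ be the number of copies of $H$, not necessarily induced, and let $C^{(n)}(H)=\EE[N(H)\mid W_1,\dots,W_n]$. For $\beta\in[0,1]^{V_H}$ put
\[
g(\beta)=\sum_{i\in V_H}(1-\alpha\beta_i)_+-\sum_{ij\in E_H}(1-\beta_i-\beta_j)_+ .
\]
The optimization problem of~\cite{MSZ} is
\begin{equation}\label{eq:R}
R(\gamma)=\max\Big\{-\sum_{i\in V_H}(\alpha\beta_i-1)_+\;:\;\beta\in[0,1]^{V_H},\ g(\beta)\ge\gamma\Big\}.
\end{equation}
For an independent set $I$ of $H$, possibly empty, let $\partial I$ be the set of its neighbors and let $T(I)=V_H\setminus(I\cup\partial I)$. For $\theta\in[0,1]$ define
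\begin{equation}\label{eq:Lambda}
\Lambda(\theta)=\max_{I\text{ independent}}\big(|I|+\theta|\partial I|+\rho|T(I)|\big),
\end{equation}
and call the maximizers \emph{$\theta$-optimal}. The function $\Lambda$ is convex and non-decreasing, with $\Lambda(1)=k$. By Lemma~\ref{lem:LP}, problem~\eqref{eq:R} is feasible exactly when $\gamma\le\Lambda(0)$.

\begin{theorem}[Polynomial deviations]\label{thm:D}
The function $R$ has at most $2^k$ discontinuities in $(0,\Lambda(0))$. At every other $\gamma\in(0,\Lambda(0))$,
\[
\lim_{n\to\infty}\frac{\log\PP(N(H)>n^\gamma)}{\log n}=R(\gamma).
\]
\end{theorem}

Apart from finitely many $\gamma$, this is the conjecture of \cite[Section 3]{MSZ}, and it does not need their Assumption~1 on $H$. The formula cannot hold for every feasible $\gamma$. Indeed, take $H=K_k$, $\alpha>2-2/k$, a weight law with $\mu<2$, and $\gamma=\Lambda(0)=1$. The vector $\beta=(0,0,1,\dots,1)$ shows that $R(1)\ge(k-2)(1-\alpha)$. But $\sigma_{k-2}<1<\sigma_{k-1}$, so by Theorem~\ref{thm:B} the limit is $(k-1)(1-\alpha)$.

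For larger thresholds, define the polynomial
\[
P_\theta(u)=\frac1{|\Aut(H)|}\sum_{I\ \theta\text{-optimal}}\Gamma\big(H[T(I)]\big)\,u^{|\partial I|}.
\]
It describes the copies of $H$ in a graph with $un^\theta$ hubs adjacent to almost all vertices. In these copies $\partial I$ lies on hubs, $I$ on arbitrary vertices, and $T(I)$ on vertices of weight about $\sqrt n$.

\begin{theorem}[Stretched exponential deviations]\label{thm:E}
Let $\theta\in(0,1)$ be such that some non-empty independent set is $\theta$-optimal. Then $P_\theta$ has finite coefficients. If $u>0$ and $x_n\sim P_\theta(u)n^{\Lambda(\theta)}$, then
\[
\log\PP(N(H)>x_n)\sim-(\alpha-1+\theta)\,u\,n^\theta\log n .
\]
\end{theorem}

This covers every threshold $bn^\gamma$ with $b>0$ and $\Lambda(0)<\gamma<k$. For such $\gamma$, the equation $\Lambda(\theta)=\gamma$ has a unique solution $\theta\in(0,1)$. The empty set is not $\theta$-optimal, so $P_\theta(u)=b$ has a unique solution $u>0$. For the four-cycle, for instance, $\Lambda(\theta)=2+2\theta$ and $P_\theta(u)=u^2/4$. Together, Theorems~\ref{thm:D} and~\ref{thm:E} give the asymptotics of $\log\PP(N(H)>n^\gamma)$ for all but finitely many $\gamma\in(0,k)$.

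\section{Discussion}\label{sec:discussion}
\paragraph{Earlier ideas that we use.}
The strategy of first studying the conditional expectation, by dominating the empirical law of the weights, comes from~\cite{SZ,MSZ}. So do the hub mechanisms for cliques. Problem~\eqref{eq:R} and the splitting of weights into scales in the proof of Theorem~\ref{thm:D} are from~\cite{MSZ}. Optimization over weight exponents and the integrals $\Gamma(J)$ appear in~\cite{HLS}. Lemma~\ref{lem:edges} bounds high moments one copy at a time, as in Janson, Oleszkiewicz and Ruci\'nski~\cite{JOR}; what we add is the comparison with heavy vertices. The rounding in Lemma~\ref{lem:LP} is the usual route to half-integrality of vertex packing programs; compare~\cite{NT}. A different polynomial over independent sets governs the hub construction for Erd\H{o}s--R\'enyi graphs~\cite{BGLZ}.

\paragraph{Edge probabilities known up to constants.}
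In~\cite{MSZ} the edge probabilities are specified only up to constant factors. The constants in our theorems depend on $\kappa$, so we have to fix it. Theorem~\ref{thm:D} involves no constants and remains true in the looser setting, as we show after its proof.

\paragraph{Cases that remain open.}
We do not treat the values $\tau=\sigma_l$ in Theorem~\ref{thm:B}, where lower-order terms matter. We also leave out the discontinuities of $R$ and, for general $H$, the endpoints $\gamma=\Lambda(0)$ and $\gamma=k$. For general $H$ our polynomial asymptotics are only logarithmic. Finally, we have not included slowly varying factors in $\bar F$, which~\cite{SZ} allows for triangles when $\alpha>4/3$.

\section{LD for the conditional number of cliques}\label{sec:cond}
Let $C_n=\EE[\Kn\mid W_1,\dots,W_n]$. We handle the settings of Theorems~\ref{thm:A} and~\ref{thm:B} together, with the following notation.
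\begin{itemize}
\item[(A)] In Theorem~\ref{thm:A}: $l=k-2$, $\lambda=\nu$, $c_n$ is given by~\eqref{eq:cn}, $\tau=\Phi(\one)^2/(2\mu)$, and $\Xi=(0,\infty)$.
\item[(B)] In Theorem~\ref{thm:B}: $l$ and $\tau$ are as stated there, $\lambda=F$, $c_n=\mu n$, and $\Xi=(\sigma_{l-1},\sigma_l)$.
\end{itemize}
In both cases let
\[
\Psi=\Psi_l^\lambda,\qquad G(\xi)=\nu^{\otimes l}\{\Psi>\xi\},\qquad y=\frac{\mu n}{c_n},\qquad s_n=ny^{2-2\alpha}.
\]
Then $\tau\in\Xi$, $t_n\sim\tau s_n$ and $m_n=O(s_n)$. In case (A) we have $y\to\infty$ and $\Psi=\Phi^2/(2\mu)$, and in case (B) we have $y=1$.

\begin{proposition}\label{prop:cond}
For every $\xi\in\Xi$,
\[
\PP(C_n>m_n+\xi s_n)\sim\frac{G(\xi)}{l!}\big(n\bar F(c_n)\big)^l .
\]
\end{proposition}

We first note that for some $\chi>0$ and all large $n$,
\begin{equation}\label{eq:rare}
n^{1/\alpha+\chi}\le c_n\le\mu n,\qquad\text{and hence }y=o(\sqrt n).
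\end{equation}
This is clear in case (B). In case (A), the bound $n^{3\rho}=O(s_n)$ gives $n^{\alpha/(4\alpha-4)}=O(c_n)$, and $\alpha/(4\alpha-4)>1/\alpha$ because $(\alpha-2)^2>0$.

\subsection{Contribution from ordinary vertices}
Let $W_{(1)}\ge\dots\ge W_{(n)}$ be the ordered weights, and let $L_n(x)=\#\{v:W_v>x\}$. We may write $W_v=\psi(Y_v)$, where $\psi(s)=\inf\{x\ge1:\bar F(x)\le s^{-\alpha}\}$ and the $Y_v$ are i.i.d.\ with law $\nu$ restricted to $[1,\infty)$. Then $\psi(s)\sim s$ as $s\to\infty$, and $\psi(s)=O(s)$ on $[1,\infty)$. For $\eps>0$ and an integer $r\ge1$, define the event
\[
\mathcal E(\eps,r)=\big\{L_n(x)\le r+(1+\eps)n\bar F(x)\text{ for all }x\ge0\big\}.
\]

\begin{lemma}\label{lem:dom}
There is $c=c(\eps)>0$ such that $\PP(\mathcal E(\eps,r)^c)=O(e^{-cr})$, uniformly in $n$ and $r$. On $\mathcal E(\eps,r)$, every coordinatewise non-decreasing $\varphi\ge0$ satisfies
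\begin{equation}\label{eq:dom}
\sum_{r<v_1,\dots,v_j\le n}\varphi(W_{(v_1)},\dots,W_{(v_j)})\le\big((1+\eps)n\big)^j\,\EE\varphi(W_1,\dots,W_j).
\end{equation}
\end{lemma}

\begin{proof}
The variables $U_v=Y_v^{-\alpha}$ are uniform, and $W_v>x$ implies $U_v<\bar F(x)$. If the event fails at $x$, then $j=L_n(x)$ exceeds $r$, and at least $j$ of the $U_v$ lie below $j/((1+\eps)n)$. For a given $j$, the Chernoff bound shows that this has probability at most $e^{-cj}$, with $c=\log(1+\eps)-\eps/(1+\eps)>0$. Now sum over $j>r$.

On $\mathcal E(\eps,r)$, the counting measure of $W_{(r+1)},\dots,W_{(n)}$ gives mass $(L_n(x)-r)_+\le(1+\eps)n\bar F(x)$ to each interval $(x,\infty)$. This proves~\eqref{eq:dom} for $j=1$. For larger $j$, apply it to one coordinate at a time.
\end{proof}

Following~\cite{HLS}, we call $J$ a \emph{$\sqrt n$-graph} if
\[
\Delta_J(s):=-\alpha\sum_{i\in V_J}s_i+\sum_{ij\in E_J}\min(s_i+s_j,0)<0\qquad\text{for all }s\in\mathbb R^{V_J}\setminus\{0\}.
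\]

\begin{lemma}\label{lem:typical}
Every clique on at least three vertices is a $\sqrt n$-graph. If $J$ is a $\sqrt n$-graph on $d$ vertices, then $0<\Gamma(J)<\infty$ and the following hold.
\begin{itemize}
\item[(i)] $n^d\,\EE\prod_{ij\in E_J}p(W_i,W_j)\sim\Gamma(J)n^{d\rho}$.
\item[(ii)] Fix $\eps>0$ and a deterministic set $D$ of $n-o(n)$ vertices. Then w.h.p.
\[
\sum_{\phi:V_J\to D\text{ injective}}\ \prod_{ij\in E_J}p(W_{\phi(i)},W_{\phi(j)})\ge(\Gamma(J)-\eps)n^{d\rho}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
For $K_d$ we have $\sum_is_i=\frac1{d-1}\sum_{i<j}(s_i+s_j)$, so
\[
\Delta_{K_d}(s)=-\sum_{i<j}\Big[\frac\alpha{d-1}(s_i+s_j)_++\Big(1-\frac\alpha{d-1}\Big)(-s_i-s_j)_+\Big].
\]
If $d\ge3$, then $\alpha<d-1$. So this is negative unless all sums $s_i+s_j$ vanish, which forces $s=0$.

For a $\sqrt n$-graph, homogeneity and compactness give $\Delta_J(s)\le-c\|s\|_1$ for some $c>0$. Substituting $x_i=e^{s_i}$, we get
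\[
\int\prod_{ij\in E_J}\min(x_ix_j,1)\dd\nu^{\otimes d}=\alpha^d\int e^{\Delta_J(s)}\dd s<\infty,
\]
and so $\Gamma(J)<\infty$. The substitution $Y_i=\sqrt n\,x_i$ turns the left side of (i) into
\[
n^{d\rho}\int_{[n^{-1/2},\infty)^d}\prod_{ij\in E_J}\kappa\Big(\frac{\psi(\sqrt nx_i)\psi(\sqrt nx_j)}{\mu n}\Big)\dd\nu^{\otimes d}.
\]
The integrand is $O(\prod_{ij}\min(x_ix_j,1))$, so (i) follows by dominated convergence.

For (ii), keep only the vertices with $W_v/\sqrt n\in[\eta,1/\eta]$. On this interval, the measure $n^{-\rho}\sum_{v\in D}\delta_{W_v/\sqrt n}$ converges weakly in probability to $\nu$, by Chebyshev's inequality for binomial variables. Non-injective maps contribute $O_\PP(n^{(d-1)\rho})$. So the restricted sum, divided by $n^{d\rho}$, converges in probability to the integral defining $\Gamma(J)$ restricted to $[\eta,1/\eta]^d$. Take $\eta$ small.
\end{proof}

\subsection{Contribution from big hubs}
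We will use the estimate
\begin{equation}\label{eq:trunc}
\int x\min(x/b,1)\,\lambda(\mathrm dx)=O(b^{1-\alpha})\qquad\text{uniformly in }b>0,\quad\lambda\in\{\nu,F\}.
\end{equation}
For $\nu$ this is a direct computation. For $F$ it then follows from $\bar F(x)=O(x^{-\alpha})$, since the integrand is non-decreasing.

\begin{lemma}\label{lem:Psi}
The function $\Psi$ is symmetric, continuous and non-decreasing. For each $\xi\in\Xi$ there is $\eta>0$ with $\{\Psi>\xi\}\subseteq(\eta,\infty)^l$. The function $G$ is positive, finite and continuous on $\Xi$.
\end{lemma}

\begin{proof}
Symmetry and monotonicity are clear, and continuity follows from~\eqref{eq:trunc} and dominated convergence.

In case (A), $\Phi$ is positive and homogeneous of degree $\alpha-1$, and $\Phi(z)=O((\min_iz_i)^{\alpha-1})$ by~\eqref{eq:trunc}. In case (B), $\Psi(z)\to\sigma_l$ as $\min_iz_i\to\infty$. As $\min_iz_i\to0$, the terms of~\eqref{eq:Psi} that involve the smallest coordinate tend to zero uniformly, and the others add up to at most $\sigma_{l-1}$. In both cases we obtain $\eta$, and $0<G(\xi)<\infty$.

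For the continuity of $G$, it suffices to show that each ray from the origin meets $\{\Psi=\xi\}$ at most once, since this set is then Lebesgue null. In case (A) this follows from homogeneity. In case (B), if $\Psi(z)<\sigma_l$, then $\kappa(Wz_i)<1$ with positive probability for some $i$. Hence $\Psi(sz)>\Psi(z)$ for all $s>1$.
\end{proof}

Write $Z_i=W_{(i)}/c_n$ and $Z=(Z_1,\dots,Z_l)$. Note that $p(x,W_{(i)})=\kappa(xZ_i/y)$.

\begin{lemma}[Upper bound]\label{lem:upper}
Fix $\xi\in\Xi$ and $\eps,\delta>0$, and let $r=\lceil\log^2n\rceil$. On the event
\[
\mathcal E(\eps,r)\cap\{Z_{l+1}\le n^{-\delta}\}\cap\{\Psi(Z)\le\xi\}
\]
we have $C_n\le(1+\eps)^{k+2}(m_n+\xi s_n)+o(s_n)$, where the error term is deterministic.
\end{lemma}

\begin{proof}
In case (A) we have $\Phi(Z)\ge Z_l^{\alpha-1}\Phi(\one)$, so $Z_l=O(1)$ on the event.

Label the vertices by the rank of their weight, and classify cliques by their intersection $B$ with $[r]$. If $|B|=k-d$, then by~\eqref{eq:dom} these cliques contribute at most $(1+\eps)^dS_B$ to $C_n$, where
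\[
S_B=\frac{n^d}{d!}\int\prod_{1\le i<j\le d}p(x_i,x_j)\prod_{i=1}^d\prod_{b\in B}\kappa(x_iZ_b/y)\;F(\mathrm dx_1)\cdots F(\mathrm dx_d).
\]
There are only $(\log n)^{O(1)}$ sets $B$. We may therefore discard all $B$ for which $S_B=O(n^{-c}s_n)$ with a fixed $c>0$.

\smallskip\noindent\textbf{Case $d=k$.} Here $S_\emptyset\sim m_n$.

\smallskip\noindent\textbf{Case $3\le d<k$ or $d=0$.} Bound the factors involving $B$ by one. Then $S_B=O(n^{d\rho})=O(n^{-\rho}s_n)$ by Lemma~\ref{lem:typical}.

\smallskip\noindent\textbf{Case $d=2$.} Since $p(x_1,x_2)\le x_1x_2/(\mu n)$,
\begin{equation}\label{eq:d2}
S_B\le\frac n{2\mu}\Big(\int\varphi_B\dd F\Big)^2,\qquad\varphi_B(x)=x\prod_{b\in B}\kappa(xZ_b/y).
\end{equation}
If $B\not\subseteq[l]$, some $Z_b$ is at most $n^{-\delta}$. Then~\eqref{eq:trunc} gives
\[
S_B=O\big(n(yn^\delta)^{2-2\alpha}\big)=O\big(n^{-2\delta(\alpha-1)}s_n\big).
\]
Now let $B\subseteq[l]$. In case (B), the bound in~\eqref{eq:d2} is $s_n$ times the term of $\Psi(Z)$ indexed by $B$. In case (A) we have $B=[l]$. Choose $x_0$ such that $\bar F(x)\le(1+\eps)x^{-\alpha}$ for $x\ge x_0$. The tails of the measure $\delta_{x_0}+(1+\eps)\nu$ dominate those of $F$, so
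\[
\int\varphi_B\dd F\le\varphi_B(x_0)+(1+\eps)\int\varphi_B\dd\nu\le\frac{x_0^2Z_l}y+(1+\eps)y^{1-\alpha}\Phi(Z).
\]
The first term is $o(y^{1-\alpha})$ and $\Phi(Z)=O(1)$. Hence $S_B\le(1+\eps)^2s_n\Psi(Z)+o(s_n)$.

\smallskip\noindent\textbf{Case $d=1$.} In case (B), a set $B\subseteq[l]$ gives $s_n$ times the corresponding term of $\Psi(Z)$, and any other set has $S_B\le\mu n^{1-\delta}$. In case (A) we have $|B|=l+1$, so $B$ contains an index at least $l+1$ and another index at least $l$. By~\eqref{eq:trunc},
\[
S_B\le n\int\frac{xn^{-\delta}}y\min\Big(\frac{xZ_l}y,1\Big)F(\mathrm dx)=O(n^{1-\delta}y^{-\alpha})=O(n^{-\delta}s_n),
\]
where the last step uses $\alpha>2\alpha-2$. Adding up the cases proves the lemma.
\end{proof}

\begin{lemma}[Lower bound]\label{lem:lower}
Fix $z\in(0,\infty)^l$ and $\xi<\Psi(z)$. Give each vertex $i\in[l]$ a deterministic weight $(1+o(1))z_ic_n$, and give the other vertices i.i.d.\ weights with law $F$. Then $C_n>m_n+\xi s_n$ w.h.p.
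\end{lemma}

\begin{proof}
By Lemma~\ref{lem:typical}(ii), the cliques avoiding $[l]$ contribute at least $(1-\eps)m_n$ w.h.p., for any fixed $\eps>0$.

Fix $\eta>0$, and let $D$ be the set of vertices $v>l$ with $W_v/y\in[\eta,1/\eta]$. Since $ny^{-\alpha}\to\infty$, Chebyshev's inequality shows that for continuous $\varphi$,
\begin{equation}\label{eq:LLN}
\frac{y^\alpha}n\sum_{v\in D}\varphi(W_v/y)\longrightarrow\int_{[\eta,1/\eta]}\varphi\dd\lambda\qquad\text{in probability.}
\end{equation}
By~\eqref{eq:rare}, two vertices of $[l]$ are joined with probability $1-o(1)$. Uniformly in $v,v'\in D$ and $i\in[l]$, we also have
\[
p(W_v,W_{v'})\sim\frac{W_vW_{v'}}{\mu n},\qquad p(W_v,W_i)\sim\kappa(W_vz_i/y).
\]
So the cliques formed by a set $B\subseteq[l]$ of size $k-2$ and two vertices of $D$ contribute at least
\[
\frac{1-o(1)}{2\mu n}\bigg[\Big(\sum_{v\in D}W_v\prod_{i\in B}\kappa(W_vz_i/y)\Big)^2-\sum_{v\in D}W_v^2\bigg].
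\]
The last sum is $O_\PP(ny^{2-\alpha})=o_\PP(ns_n)$. By~\eqref{eq:LLN}, this expression divided by $s_n$ converges in probability to the term of $\Psi(z)$ indexed by $B$, with the integral restricted to $[\eta,1/\eta]$. In case (B), the same holds for the cliques formed by $k-1$ vertices of $[l]$ and one vertex of $D$, again by~\eqref{eq:LLN}. These families of cliques are disjoint. Since $m_n=O(s_n)$, taking $\eps$ and $\eta$ small finishes the proof.
\end{proof}

\subsection{LD for conditional expected cliques}
\begin{proof}[Proof of Proposition~\ref{prop:cond}]
Let $q_n=n\bar F(c_n)\sim nc_n^{-\alpha}$. By~\eqref{eq:rare}, $q_n=O(n^{-\alpha\chi})$ and $1/q_n=O(n)$.

\smallskip\noindent\textbf{Upper bound.} Take $\xi'\in\Xi$ with $\xi'<\xi$, and take $0<\delta<\chi/(l+1)$. Since $m_n=O(s_n)$, Lemma~\ref{lem:upper} with a small $\eps$ shows that for large $n$,
\[
\PP(C_n>m_n+\xi s_n)\le\PP(\mathcal E(\eps,r)^c)+\PP(Z_{l+1}>n^{-\delta})+\PP(\Psi(Z)>\xi').
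\]
The first term decays faster than any power of $n$, by Lemma~\ref{lem:dom}. The second is at most
\[
\big(n\bar F(c_nn^{-\delta})\big)^{l+1}=O\big(q_n^{l+1}n^{\alpha\delta(l+1)}\big)=o(q_n^l).
\]
The third is at most $\binom nl\PP(\Psi(W_1/c_n,\dots,W_l/c_n)>\xi')$. The indicator of $\{\Psi>\xi'\}$ is non-decreasing and vanishes outside some $(\eta,\infty)^l$. Moreover, $\bar F(c_nx)\le(1+o(1))c_n^{-\alpha}\nu(x,\infty)$ uniformly in $x\ge\eta$. Integrating out one coordinate at a time, we bound the third term by $(1+o(1))G(\xi')q_n^l/l!$. Let $\xi'\uparrow\xi$ and use the continuity of $G$.

\smallskip\noindent\textbf{Lower bound.} Take $\eta$ with $\{\Psi>\xi\}\subseteq(\eta,\infty)^l$. For $z$ in the former set, condition on $Y_i=z_ic_n$ for $i\in[l]$. Let $\pi_n(z)$ be the conditional probability that $C_n>m_n+\xi s_n$ and $Y_v\le\eta c_n$ for all $v>l$. Then $\pi_n(z)\to1$, by Lemma~\ref{lem:lower} and because $nc_n^{-\alpha}\to0$. Different choices of the $l$ vertices with $Y_v>\eta c_n$ give disjoint events, so
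\[
\PP(C_n>m_n+\xi s_n)\ge\binom nl c_n^{-\alpha l}\int_{\{\Psi>\xi\}}\pi_n\dd\nu^{\otimes l}\sim\frac{G(\xi)}{l!}q_n^l .\qedhere
\]
\end{proof}

\section{LD for the number of cliques (proofs of Theorems~\ref{thm:A} and~\ref{thm:B})}\label{sec:edges}
We now control the randomness of the edges. We do so for an arbitrary graph $H$ on $k$ vertices, and we allow infinite weights, as this is needed in Section~\ref{sec:general}.

\begin{lemma}\label{lem:edges}
For every $\eps\in(0,1/2)$ there are $D,M_0,c>0$ with the following property. Suppose that the weights are deterministic numbers in $[1,\infty]$, and that at least $M\ge M_0$ of them are at least $D\sqrt n$. Then $N=N(H)$ satisfies
\[
\PP\big(N>(1+\eps)\EE N\big)\le e^{-cM},\qquad\PP\big(N<(1-\eps)\EE N\big)\le\eps .
\]
\end{lemma}

\begin{proof}
For an injection $\phi:V_H\to[n]$, let $X_\phi$ be the indicator that $\phi$ maps every edge of $H$ to an edge of the random graph. It suffices to prove the lemma for $X=\sum_\phi X_\phi=|\Aut(H)|N$. Let $U$ be the set of vertices of weight at least $D\sqrt n$. Any two of them are joined with probability at least $q=\kappa(D^2/\mu)$.

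Let $A$ be a set of pairs of vertices, whose union $V(A)$ has at most $s$ elements. We claim that for $M>k$,
\begin{equation}\label{eq:plant}
\EE[X\mid\text{all pairs in $A$ are edges}]\le q^{-|E_H|}\Big(1+\frac s{M-k}\Big)^k\EE X .
\end{equation}
Given $\phi$, let $S(\phi)=\{i\in V_H:\phi(i)\in V(A)\setminus U\}$. Call an injection $\phi'$ a \emph{lift} of $\phi$ if it agrees with $\phi$ outside $S(\phi)$ and maps $S(\phi)$ into $U$. Consider a lift $\phi'$ and an edge $ij$ of $H$.
\begin{itemize}
\item If $\phi(i)\phi(j)\in A$, then $\phi'(i)$ and $\phi'(j)$ both lie in $U$, so they are joined with probability at least $q$.
\item Otherwise, the conditioning does not affect the pair $\phi(i)\phi(j)$. The pair $\phi'(i)\phi'(j)$ is at least as likely to be an edge, because lifting does not decrease weights.
\end{itemize}
Hence the conditional expectation of $X_\phi$ is at most $q^{-|E_H|}\EE X_{\phi'}$.

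Now fix $S\subseteq V_H$. Each $\phi$ with $S(\phi)=S$ has at least $(M-k)^{|S|}$ lifts, and each injection is a lift of at most $s^{|S|}$ such $\phi$. By double counting, these $\phi$ contribute at most $q^{-|E_H|}(s/(M-k))^{|S|}\EE X$ to the left side of~\eqref{eq:plant}. Summing over $S$ proves the claim.

Choose $\zeta>0$ with $(1+\zeta)(1+2k\zeta)^k\le1+\eps^3$, and then $D$ with $q^{-|E_H|}\le1+\zeta$. Let $M_0=\max(2k,2/\zeta)$ and $m=\lfloor\zeta M\rfloor\ge2$. For $2\le j\le m$, write
\[
\EE X^j=\sum_{\phi_1,\dots,\phi_{j-1}}\PP(X_{\phi_1}=\dots=X_{\phi_{j-1}}=1)\,\EE[X\mid X_{\phi_1}=\dots=X_{\phi_{j-1}}=1].
\]
By~\eqref{eq:plant} with $s=km$, each conditional expectation is at most $(1+\eps^3)\EE X$. By induction,
\[
\EE X^j\le(1+\eps^3)^{j-1}(\EE X)^j\qquad\text{for }j\le m.
\]
Markov's inequality with $j=m\ge\zeta M/2$ gives the first assertion. Chebyshev's inequality with $j=2$ gives the second.
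\end{proof}

With i.i.d.\ weights, the number of weights above $D\sqrt n$ is binomial with mean of order $n^\rho$. So Lemma~\ref{lem:edges} applies with $M$ of order $n^\rho$, outside an event of probability exponentially small in $n^\rho$. Consequently, for each $\eps\in(0,1/2)$ there is $c>0$ such that for large $n$ and all $x>0$,
\begin{equation}\label{eq:transfer}
\begin{aligned}
\PP(N(H)>x)&\le\PP\Big(C^{(n)}(H)>\frac x{1+\eps}\Big)+e^{-cn^\rho},\\
\PP(N(H)>x)&\ge(1-\eps)\,\PP\Big(C^{(n)}(H)>\frac x{1-\eps}\Big)-e^{-cn^\rho}.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Take $\xi'<\tau<\xi''$ in $\Xi$. Since $t_n\sim\tau s_n$ and $m_n=O(s_n)$, for all small $\eps$ and large $n$ we have
\[
m_n+\xi's_n\le\frac{m_n+t_n}{1+\eps},\qquad\frac{m_n+t_n}{1-\eps}\le m_n+\xi''s_n .
\]
By~\eqref{eq:transfer} and Proposition~\ref{prop:cond}, all limit points of
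\[
\frac{l!\,\PP(\Kn>m_n+t_n)}{(n\bar F(c_n))^l}
\]
lie between $(1-\eps)G(\xi'')$ and $G(\xi')$. Let $\eps\to0$ and then $\xi',\xi''\to\tau$. By Lemma~\ref{lem:Psi} the ratio converges to $G(\tau)\in(0,\infty)$. In case (A) we have $G(\tau)/l!=A_k$, and in case (B) $G(\tau)/l!$ is the constant of Theorem~\ref{thm:B}.
\end{proof}

\section{Proofs for general subgraphs (Theorems~\ref{thm:D}, \ref{thm:E} and~\ref{thm:C})}\label{sec:general}
We sort the weights into scales. Let $\mathcal G=\{j/\log_2n:j\in\mathbb Z,\ 0\le j<\log_2n\}\cup\{1\}$. The \emph{type} of a weight $x$ is the largest $\beta\in\mathcal G$ with $n^\beta\le x$. There are $O(\log n)$ types, and $W$ has type $\beta$ with probability $O(n^{-\alpha\beta})$. If $x$ has type $\beta$, then $x\le2n^\beta$ or $\beta=1$. Whenever this alternative holds for both $(x,\beta)$ and $(x',\beta')$,
\begin{equation}\label{eq:type}
p(x,x')=O\big(n^{-(1-\beta-\beta')_+}\big).
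\end{equation}

\subsection{The optimization problem}
For $S\subseteq V_H$ and $\beta\in[0,1]^{V_H}$, define
\[
g_\theta(S,\beta)=\theta|S|+\sum_{i\notin S}(1-\alpha\beta_i)-\sum_{ij\in E_H}(1-\beta_i-\beta_j)_+ .
\]
For an independent set $I$, let $\beta^I$ be equal to $0$ on $I$, to $1$ on $\partial I$, and to $1/2$ on $T(I)$. Then $g_\theta(\partial I,\beta^I)=|I|+\theta|\partial I|+\rho|T(I)|$.

\begin{lemma}\label{lem:LP}
Let $\theta\in(0,1)$. The maximum of $g_\theta$ is $\Lambda(\theta)$, and it is attained exactly at the pairs $(\partial I,\beta^I)$ with $I$ $\theta$-optimal. Distinct $\theta$-optimal sets $I$ have distinct sets $\partial I$, and each $H[T(I)]$ is a $\sqrt n$-graph. Furthermore, $\max g=\Lambda(0)$.
\end{lemma}

\begin{proof}
First maximize over $S$ and $\beta\in\{0,\frac12,1\}^{V_H}$. Let $(S,\beta)$ be a maximizer, and let $I=\{i:\beta_i=0\}$. We make four observations.
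\begin{enumerate}
\item We have $I\cap S=\emptyset$, since removing a vertex of $I$ from $S$ gains $1-\theta$.
\item If $\beta_j=1$, then $j\in S$, since $\theta>1-\alpha$.
\item If $j$ has a neighbor in $I$, then $\beta_j=1$. Otherwise, set $\beta_j=1$ and put $j$ in $S$. This gains at least $1-\beta_j$ on the edges and loses at most $(1-\alpha\beta_j-\theta)_+<1-\beta_j$ on the vertex. So $I$ is independent, $\partial I\subseteq S$, and all edge terms vanish.
\item We have $T(I)\cap S=\emptyset$. Suppose that $j\in T(I)\cap S$. If $\theta<\rho$, removing $j$ from $S$ and setting $\beta_j=\frac12$ gains $\rho-\theta$. If $\theta\ge\rho$, we can put all of $T(I)$ in $S$, with $\beta=1$ there, at no loss. All neighbors of $j$ then have $\beta=1$, so removing $j$ from $S$ and setting $\beta_j=0$ gains $1-\theta$.
\end{enumerate}
Hence $(S,\beta)=(\partial I,\beta^I)$, the maximum is $\Lambda(\theta)$, and $I$ is $\theta$-optimal.

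A $\theta$-optimal set $I$ is the set of isolated vertices of $H-\partial I$. Indeed, a further isolated vertex could be added to $I$, gaining $1-\rho$ in~\eqref{eq:Lambda}. So $\partial I$ determines $I$, and for each $S$ there is at most one half-integral maximizer.

Now let $\beta\in[0,1]^{V_H}$ be arbitrary, and let $\omega$ be uniform on $(0,\frac12)$. Set $\hat\beta_i=0$ if $\beta_i<\omega$, set $\hat\beta_i=1$ if $\beta_i>1-\omega$, and set $\hat\beta_i=\frac12$ otherwise. Then $\EE\hat\beta_i=\beta_i$. The rounding is monotone and commutes with $x\mapsto1-x$, so it preserves each of the inequalities $\beta_i+\beta_j\le1$ and $\beta_i+\beta_j\ge1$. It follows that
\[
g_\theta(S,\beta)=\EE g_\theta(S,\hat\beta)\le\Lambda(\theta).
\]
If equality holds, then $\hat\beta$ is almost surely the unique half-integral maximizer for $S$, and so is $\beta=\EE\hat\beta$.

Next, let $I$ be $\theta$-optimal and let $s\in[-\frac12,\frac12]^{T(I)}$ be non-zero. There are no edges between $I$ and $T(I)$, so adding $s$ to $\beta^I$ changes $g_\theta(\partial I,\cdot)$ by exactly $\Delta_{H[T(I)]}(s)$. This change is negative by uniqueness. By homogeneity, $H[T(I)]$ is a $\sqrt n$-graph.

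Finally, $g(\beta)=\max_Sg_0(S,\beta)$ and $|g_\theta-g_0|\le k\theta$. Letting $\theta\downarrow0$ gives $\max g=\Lambda(0)$.
\end{proof}

\subsection{Polynomial deviations}
\begin{proof}[Proof of Theorem~\ref{thm:D}]
For $S\subseteq V_H$, restrict~\eqref{eq:R} to the box where $\beta_i\ge1/\alpha$ on $S$ and $\beta_i\le1/\alpha$ off $S$. On this box the objective is affine and $g$ is concave. So the restricted value is a finite concave function of $\gamma$ on some interval $(-\infty,\gamma_S]$, and equals $-\infty$ beyond it. Since $R$ is the maximum of these $2^k$ functions, it is continuous away from the points $\gamma_S$.

Let $\gamma\in(0,\Lambda(0))$ be a continuity point, and let $\delta>0$ be small. By~\eqref{eq:transfer}, it suffices to prove that
\[
\PP\big(C^{(n)}(H)>n^\gamma/2\big)\le n^{R(\gamma-\delta)+o(1)},\qquad\PP\big(C^{(n)}(H)>2n^\gamma\big)\ge n^{R(\gamma+\delta)+o(1)}.
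\]

\smallskip\noindent\textbf{Upper bound.} The event $\mathcal E(1,\lceil\log^2n\rceil)$ fails with probability smaller than any power of $n$. On this event, the number of vertices of any type $\beta$ is $O(n^{(1-\alpha\beta)_+}\log^2n)$. Call a vector $\beta\in\mathcal G^{V_H}$ \emph{occupied} if there are $k$ distinct vertices with these types. By~\eqref{eq:type},
\[
C^{(n)}(H)\le(\log n)^{O(1)}\max_{\beta\text{ occupied}}n^{g(\beta)}.
\]
So if $C^{(n)}(H)>n^\gamma/2$ and $n$ is large, some $\beta$ with $g(\beta)\ge\gamma-\delta$ is occupied. Take a union bound over the choices of distinct vertices for the coordinates with $\beta_i>1/\alpha$. It shows that such a $\beta$ is occupied with probability
\[
O\big(n^{-\sum_i(\alpha\beta_i-1)_+}\big)=O\big(n^{R(\gamma-\delta)}\big).
\]
There are $O(\log^kn)$ vectors $\beta$, which proves the bound.

\smallskip\noindent\textbf{Lower bound.} Let $\beta$ attain $R(\gamma+\delta)$. Take $k$ disjoint blocks of $\lfloor n/k\rfloor$ vertices, indexed by $V_H$. The number of weights at least $n^{\beta_i}$ in block $i$ is binomial with mean of order $n^{1-\alpha\beta_i}$. For a small $c>0$, it is therefore at least $cn^{(1-\alpha\beta_i)_+}$ with probability at least $cn^{-(\alpha\beta_i-1)_+}$. By independence, this happens in all blocks with probability at least $c^kn^{R(\gamma+\delta)}$. In that case, the bound $\kappa(u)\ge\kappa(1)\min(u,1)$ shows that $C^{(n)}(H)$ is at least a constant times $n^{g(\beta)}\ge n^{\gamma+\delta}$.
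\end{proof}

This proof does not use that the constant $\mu$ in the definition of $p$ is the mean of $W$. We can therefore extend Theorem~\ref{thm:D} to any edge probabilities between $b^{-1}\min(W_uW_v/n,1)$ and $b\min(W_uW_v/n,1)$, where $b\ge1$ is fixed. For the upper bound, such a graph is stochastically dominated by the Chung--Lu graph with $\mu=1/b$. For the lower bound, it dominates the Chung--Lu graph with $\mu=1$ in which each edge is kept with probability $1/b$. In this thinning, the fraction of surviving copies of $H$ lies in $[0,1]$ and has mean $b^{-|E_H|}$. So it is at least $b^{-|E_H|}/2$ with probability at least $b^{-|E_H|}/2$. It remains to apply Theorem~\ref{thm:D} at continuity points $\gamma'\downarrow\gamma$.

\subsection{Stretched exponential deviations}
\begin{proof}[Proof of Theorem~\ref{thm:E}]
The coefficients of $P_\theta$ are finite by Lemmas~\ref{lem:LP} and~\ref{lem:typical}. Since $H$ has no isolated vertices, a non-empty $I$ has $\partial I\ne\emptyset$. So $P_\theta$ is strictly increasing on $[0,\infty)$. Write $\Lambda=\Lambda(\theta)$.

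\smallskip\noindent\textbf{Upper bound.} Fix $u'\in(0,u)$ and $\delta\in(0,1/2)$, and take $\eps\in(0,1/2)$ with $(1+\eps)^{k+1}P_\theta(u')<P_\theta(u)$. Let
\[
h=\lfloor u'n^\theta\rfloor,\qquad r=\lceil n^\theta\log^2n\rceil,\qquad\mathcal F=\mathcal E(\eps,r)\cap\{L_n(n^{1-\delta})\le h\}.
\]
By Lemma~\ref{lem:dom}, there is $c>0$ such that
\begin{equation}\label{eq:cost}
\PP(\mathcal F^c)\le O(e^{-cr})+\Big(\frac{en\bar F(n^{1-\delta})}h\Big)^h
\le\exp\big(-(\alpha-1+\theta-\alpha\delta-o(1))\,u'n^\theta\log n\big).
\end{equation}

Condition on weights in $\mathcal F$. Replace the $h$ largest weights by $\infty$ and the next $r-h$ by $n^{1-\delta}$. No weight decreases, so the number $N'$ of copies of $H$ in the modified model stochastically dominates $N(H)$. Let $C'$ be its conditional mean.

Classify the injections $V_H\to[n]$ by two sets: the set $S$ sent to the $r$ modified vertices, and the subset $S'\subseteq S$ sent to those of weight $n^{1-\delta}$. By~\eqref{eq:dom},
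\[
|\Aut(H)|\,C'\le(1+\eps)^k\sum_{S'\subseteq S\subseteq V_H}Q(S,S'),
\]
where
\[
Q(S,S')=h^{|S\setminus S'|}\,r^{|S'|}\,n^{k-|S|}\,\EE\prod_{ij\in E_H}p(X_i,X_j).
\]
Here $X_i=\infty$ on $S\setminus S'$, $X_i=n^{1-\delta}$ on $S'$, and the other $X_i$ are i.i.d.\ with law $F$. Summing over the types of the latter variables and using~\eqref{eq:type}, we find
\[
Q(S,S')\le(\log n)^{O(1)}\,n^{\max_\beta g_\theta(S,\beta)}.
\]
The maximum is over the compact set of $\beta\in[0,1]^{V_H}$ that equal $1$ on $S\setminus S'$ and $1-\delta$ on $S'$.

By Lemma~\ref{lem:LP}, this maximum is strictly less than $\Lambda$ unless $S'=\emptyset$ and $S=\partial I$ for a $\theta$-optimal $I$. In that case all edges meeting $S$ have probability one, and the vertices of $I$ are isolated in $H-S$. So Lemma~\ref{lem:typical}(i) gives
\[
Q(\partial I,\emptyset)\sim h^{|\partial I|}\,n^{|I|}\,\Gamma(H[T(I)])\,n^{\rho|T(I)|}\sim\Gamma(H[T(I)])\,(u')^{|\partial I|}n^\Lambda .
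\]
Therefore $C'\le(1+\eps)^k(P_\theta(u')+o(1))n^\Lambda$, and so $(1+\eps)C'<x_n$ for large $n$.

The modified model has $r$ weights that are at least $n^{1-\delta}$, which is much larger than $\sqrt n$. Lemma~\ref{lem:edges} with $M=r$ shows that $N'>x_n$ has conditional probability at most $e^{-c'r}$, for some $c'>0$. Since $r/(n^\theta\log n)\to\infty$, combining this with~\eqref{eq:cost} yields
\[
\limsup_{n\to\infty}\frac{\log\PP(N(H)>x_n)}{n^\theta\log n}\le-(\alpha-1+\theta-\alpha\delta)u'.
\]
Let $\delta\downarrow0$ and $u'\uparrow u$.

\smallskip\noindent\textbf{Lower bound.} Fix $u'>u$ and let $h=\lceil u'n^\theta\rceil$. Take $B\subseteq[n]$ with $|B|=h$, and condition on the event that all weights in $B$ exceed $n\log n$. Every pair meeting $B$ is then an edge with probability at least $\kappa(\mu^{-1}\log n)=1-o(1)$. The other weights are still i.i.d. With high probability they are all at most $n\log n$, and they satisfy Lemma~\ref{lem:typical}(ii) for each of the graphs $H[T(I)]$ with $I$ $\theta$-optimal.

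For each such $I$, consider the injections that send $\partial I$ into $B$ and all other vertices outside $B$. These families are disjoint, because the sets $\partial I$ are distinct. The family of $I$ contributes at least
\[
(1-o(1))\,(h-k)^{|\partial I|}\,(n-h-k)^{|I|}\,\big(\Gamma(H[T(I)])-\eps\big)n^{\rho|T(I)|}
\]
to $|\Aut(H)|\,C^{(n)}(H)$. Since $P_\theta(u')>P_\theta(u)$, for small $\eps$ we get $(1-\eps)C^{(n)}(H)>x_n$ w.h.p.

Now apply Lemma~\ref{lem:edges} with $M=h$. For large $n$, with conditional probability at least $1/2$, we have $N(H)>x_n$ and no weight outside $B$ exceeds $n\log n$. The resulting events are disjoint for different $B$, so
\[
\PP(N(H)>x_n)\ge\frac12\binom nh\bar F(n\log n)^h\ge\frac12\Big(\frac{n\bar F(n\log n)}h\Big)^h .
\]
The logarithm of the right side is $-(\alpha-1+\theta+o(1))u'n^\theta\log n$. Let $u'\downarrow u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
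The independent sets of $K_k$ are the empty set and the $k$ singletons, so $\Lambda(\theta)=\max(k\rho,1+(k-1)\theta)$. Since $\alpha<2-2/k$, the number $\theta=(k\rho-1)/(k-1)$ lies in $(0,1)$. For this $\theta$ all independent sets are optimal, and
\[
P_\theta(u)=\frac{\Gamma(K_k)+ku^{k-1}}{k!}.
\]
By~\eqref{eq:mean}, we have $(1+a)m_n\sim P_\theta(u)n^{k\rho}$ for $u=(a\Gamma(K_k)/k)^{1/(k-1)}$. Moreover,
\[
un^\theta\sim\Big(\frac{(k-1)!\,a\,m_n}n\Big)^{\frac1{k-1}},\qquad\alpha-1+\theta=\frac{\alpha(k-2)}{2(k-1)}.
\]
The claim now follows from Theorem~\ref{thm:E}.
\end{proof}

\end{document}
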